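\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Int}{{\rm int}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the openness of isoperimetric sets\\ in PI spaces with the deformation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

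\begin{abstract}
Antonelli, Pasqualetto, Pozzetta and Violo proved that, in a length PI space with the deformation property, the essential interior and the essential exterior of a volume-constrained minimizer of the perimeter are open. We give a short proof of their theorem, based on a single differential inequality for the maximum of two volume functions. It works directly from the definitions, and needs neither the structure theory of sets of finite perimeter, nor the coarea formula, nor the Sobolev--Poincar\'e inequality.
\end{abstract}

\noindent\textbf{MSC(2020).} Primary: 49Q20, 53C23. Secondary: 26B30, 30L99.\\
\textbf{Keywords.} Volume-constrained minimizer, topological regularity, PI space, deformation property.

\section{Introduction}

Let $(\X,\sfd,\mm)$ be a length PI space, that is, a length space with a uniformly locally doubling measure and a weak local $(1,1)$-Poincar\'e inequality. An \emph{isoperimetric set} in $\X$ is a set of positive finite measure whose perimeter is finite and least among the sets of that measure. Since the perimeter ignores negligible sets, the first regularity question is whether such a set has an open representative.

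In Euclidean space the answer is affirmative, by Gonzalez, Massari and Tamanini \cite{GMT}; see also \cite{Xia}, and \cite[Example 21.3, Theorem 21.11]{Maggi} for a proof that uses flows of vector fields. Carnot groups were treated in \cite{LR}, and noncollapsed $\mathsf{RCD}(K,N)$ spaces in \cite{APP}. Antonelli, Pasqualetto, Pozzetta and Violo \cite{APPV} then isolated a sufficient condition on a general length PI space. This is the \emph{deformation property} (Definition \ref{def:deform}), which locally bounds the cost of adding a ball to a set:
\[
P(E\cup B_r(y))\le P(E)+C\,\frac{\mm(B_r(y)\setminus E)}{r}.
\]
It holds in all $\mathsf{RCD}(K,N)$ spaces with $N<\infty$ \cite{APP}. Pasqualetto and Rajala \cite{PR} established it in essentially non-branching $\mathsf{MCP}(K,N)$ spaces, and showed by an example that openness can fail without it.

\medskip

The purpose of this note is to give a simpler proof of the main result of \cite{APPV}. The statement concerns volume-constrained minimizers (Definition \ref{def:min}), which include isoperimetric sets. We write $E^{(1)}$ and $E^{(0)}$ for the sets of points where $E$ has density $1$ and $0$, and $\partial^eE$ for the set of the remaining points.

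\begin{theorem}[{\cite[Theorem 1.1]{APPV}}]\label{thm:main}
If $E$ is a volume-constrained minimizer of the perimeter in a length PI space $(\X,\sfd,\mm)$ with the deformation property, then $E^{(1)}$ and $E^{(0)}$ are open and $\partial E^{(1)}=\partial E^{(0)}=\partial^eE$.
\end{theorem}

Boundary density estimates and a boundedness theorem are deduced from this statement in \cite{APPV}. We do not revisit those deductions.

\medskip

Let us describe the argument. Given $x\in E^{(0)}$ and $y\in E^{(1)}$, consider
\[
v(r)\coloneqq\mm(B_r(x)\cap E),\qquad w(r)\coloneqq\mm(B_r(y)\setminus E).
\]
As in \cite{GMT}, one removes a ball at one of the two points and restores the volume with a ball at the other. We take from \cite{APPV} this competitor, together with the observation that when $v(r)\ge w(r)$ the second ball has radius at least $r$, so that its cost is controlled. In \cite{APPV} this yields a differential inequality only on the set of radii $\{v\ge w\}$. One then has to discuss the size of that set along a sequence of scales, and to apply the resulting criterion twice, once to $E$ and once to its complement.

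We work instead with the single function $f\coloneqq\max\{v,w\}^{1/\alpha}$, where $\alpha$ is a doubling exponent. Whichever of $v$ and $w$ is larger at a given radius, the comparison bounds the derivative of this same function. If $x$ is not interior to $E^{(0)}$, the outcome is
\[
f'(r)\ge a+\frac{2f(r)}{r}\qquad\text{for almost every small }r,
\]
with $a>0$. The first term forces $f(r)\ge ar$ and the second forces $f(r)=O(r^2)$, which is absurd.

Two further changes remove the fine theory of the perimeter from the proof. First, we take $y$ close to $x$. Doubling alone then provides room to restore the volume, and no auxiliary point of $\partial^eE$ is needed. Second, we only use that $f$ is monotone, and never need a formula for its derivative, so an upper bound on the cost of cutting along a sphere is enough. As a result we dispense with the following ingredients of \cite{APPV}: the representation of the perimeter on the essential boundary \cite[Theorem 5.3]{Amb02} and the formula for intersections derived from it, the coarea formula, the lower bound for the total variation of a Lipschitz function by its slope \cite{APS}, and the relative isoperimetric inequality with the underlying theory of \cite{HK}.

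The proof is in Section \ref{s:reg}. The three auxiliary statements in Section \ref{s:prel} are variants of known facts, and we prove them in full. Apart from textbook properties of doubling measures, the only result we quote is that the perimeter is a measure.

\section{Preliminaries}\label{s:prel}

A \emph{metric measure space} $(\X,\sfd,\mm)$ is a complete separable metric space with a Borel measure that is positive and finite on each open ball $B_r(x)$. The slope of a locally Lipschitz function $g$ is $\lip(g)(x)\coloneqq\limsup_{y\to x}|g(y)-g(x)|/\sfd(x,y)$, with value $0$ at isolated points. It satisfies $\lip(gh)\le|g|\,\lip(h)+|h|\,\lip(g)$.

\subsection{Sets of finite perimeter in metric measure spaces}

In this subsection $\X$ is proper, i.e.\ its closed bounded subsets are compact. For $\Omega\subseteq\X$ open and $g\in L^1_{\rm loc}(\Omega)$, set
\[
|{\bf D}g|(\Omega)\coloneqq\inf\Big\{\liminf_{n\to\infty}\int_\Omega\lip(g_n)\,\d\mm\ \Big|\ g_n\in\LIP_{\rm loc}(\Omega),\ g_n\to g\text{ in }L^1_{\rm loc}(\Omega)\Big\}.
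\]
By a diagonal argument, the infimum is attained and $g\mapsto|{\bf D}g|(\Omega)$ is lower semicontinuous in $L^1_{\rm loc}(\Omega)$. For Borel sets $E,S\subseteq\X$, the \emph{perimeter} $P(E,S)$ is the infimum of $|{\bf D}\chi_E|(\Omega)$ over the open sets $\Omega\supseteq S$, and $P(E)\coloneqq P(E,\X)$. Clearly $P(\X\setminus E,\cdot)=P(E,\cdot)$. We say that $E$ has \emph{locally finite perimeter} if each point has an open neighbourhood $\Omega$ with $P(E,\Omega)<\infty$. In that case $P(E,\cdot)$ is a Borel measure, finite on bounded sets \cite[Theorem 3.4]{Mir}.

\begin{remark}[Locality]\label{rmk:local}
Let $K$ be a compact subset of an open set $\Omega$, and let $F$ have locally finite perimeter. If a Borel set $H$ satisfies $H\Delta F\subseteq K$ and $P(H,\Omega)<\infty$, then by definition $P(H,\cdot)=P(F,\cdot)$ on the subsets of $\X\setminus K$, and $H$ has locally finite perimeter. In particular $P(H,K)\ge P(F,K)$ implies $P(H,\Omega)\ge P(F,\Omega)$. For $F=\varnothing$ we get $P(H)=P(H,\Omega)$.
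\end{remark}

The next lemma is a form of the standard estimate for cutting along a sphere; compare \cite[Lemma 3.5]{Amb01}.

\begin{lemma}[Cutting]\label{lem:cut}
Let $\Omega$ be open and $B_\delta(p)\subseteq\Omega$, and suppose that the spheres centred at $p$ are $\mm$-negligible. Let $G$ be a Borel set with $P(G,\Omega)<\infty$, and put $V(t)\coloneqq\mm(G\cap B_t(p))$. Then for every $r\in(0,\delta)$
\[
P(G\cap B_r(p),\Omega)+P(G\setminus B_r(p),\Omega)\le P(G,\Omega)+2\liminf_{h\searrow0}\frac{V(r+h)-V(r)}{h}.
\]
\end{lemma}

\begin{proof}
For $0<h<\delta-r$ let $\eta_h\coloneqq\min\{1,(r+h-\sfd(p,\cdot))^+/h\}$. Its slope is at most $1/h$, and vanishes outside the compact set $S_h\coloneqq\{r\le\sfd(p,\cdot)\le r+h\}\subseteq\Omega$. So every $g\in\LIP_{\rm loc}(\Omega)$ satisfies
\[
\lip(\eta_hg)+\lip((1-\eta_h)g)\le\lip(g)+\frac2h\,|g|\,\chi_{S_h}.
\]
Integrating over $\Omega$ along a sequence $g_n\to\chi_G$ that attains $P(G,\Omega)$, we obtain
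\[
|{\bf D}(\eta_h\chi_G)|(\Omega)+|{\bf D}((1-\eta_h)\chi_G)|(\Omega)\le P(G,\Omega)+\frac2h\big(V(r+h)-V(r)\big).
\]
As $h\searrow0$ we have $\eta_h\to\chi_{B_r(p)}$ in $L^1$, and lower semicontinuity concludes the proof.
\end{proof}

\subsection{PI spaces}

\begin{definition}[PI space]
A metric measure space is a \emph{PI space} if there are $\lambda\ge1$ and functions $C_D,C_P\colon(0,\infty)\to(0,\infty)$ such that
\[
\mm(B_{2r}(x))\le C_D(R)\,\mm(B_r(x)),\qquad
\fint_{B_r(x)}|g-g_{B_r(x)}|\,\d\mm\le C_P(R)\,r\fint_{B_{\lambda r}(x)}\lip(g)\,\d\mm
\]
for all $x\in\X$, $0<r<R$ and $g\in\LIP_{\rm loc}(\X)$. Here $g_B$ is the mean of $g$ on $B$. It is a \emph{length} PI space if, in addition, the distance between any two points is the infimum of the lengths of the curves joining them.
\end{definition}

From now on $\X$ is a length PI space. Being complete and doubling at every scale, it is proper. For a Borel set $E$ we put
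\[
E^{(i)}\coloneqq\Big\{x\in\X\ \Big|\ \lim_{r\searrow0}\frac{\mm(E\cap B_r(x))}{\mm(B_r(x))}=i\Big\}\quad(i=0,1),\qquad\partial^eE\coloneqq\X\setminus(E^{(0)}\cup E^{(1)}).
\]
The Lebesgue density theorem \cite[Theorem 1.8]{Hei} gives $\mm(E\Delta E^{(1)})=0$. We fix $\alpha>1$ with $2^\alpha\ge C_D(2)$. Then
\begin{equation}\label{eq:doubling}
\mm(B_t(z))\ge\Big(\frac{t}{4r}\Big)^\alpha\mm(B_r(p))\qquad\text{whenever }z\in B_r(p)\text{ and }0<t\le r\le1.
\end{equation}
Indeed, if $2r\le2^kt<4r$, then $B_r(p)\subseteq B_{2^kt}(z)$, and we apply the doubling inequality $k$ times.

The second part of the following lemma is a qualitative form of the annular decay property \cite{Buc}.

\begin{lemma}\label{lem:spheres}
Let $A\subseteq\X$ be a Borel set.
\begin{itemize}
\item[\rm i)] If $z\in A^{(1)}$ and $t>0$ is small enough, then $\mm(A\cap B_t(z'))>0$ for all $z'$ with $\sfd(z,z')\le2t$.
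\item[\rm ii)] Spheres are $\mm$-negligible. Hence $r\mapsto\mm(A\cap B_r(p))$ is continuous on $(0,\infty)$ for each $p\in\X$.
\end{itemize}
\end{lemma}

\begin{proof}
i) We have $B_t(z')\subseteq B_{3t}(z)$. For small $t$, \eqref{eq:doubling} gives
\[
\mm(B_t(z'))\ge12^{-\alpha}\mm(B_{3t}(z))>\mm(B_{3t}(z)\setminus A).
\]

ii) If $S\coloneqq\{\sfd(p,\cdot)=r\}$ has positive measure, pick $z\in S\cap S^{(1)}$. Given $t\in(0,r)$, join $p$ to $z$ by a curve of length less than $r+t$, and let $z'$ be its point at arc length $r-t$ from $p$. Then $\sfd(z,z')\le2t$, while $B_t(z')\subseteq B_r(p)$ does not meet $S$. This contradicts i).
\end{proof}

We also need an isoperimetric inequality for sets that fill a small part of a ball. It follows from the classical covering argument for small volumes (see \cite{CSC} and \cite[Lemma V.2.1]{Cha}), run at a scale adapted to the set.

\begin{proposition}\label{prop:isop}
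There is $c>0$ such that, for all $p\in\X$ and $r\in(0,1]$, every Borel set $A\subseteq B_r(p)$ with $0<\mm(A)\le\frac12\,4^{-\alpha}\,\mm(B_r(p))$ satisfies
\[
c\,\mm(A)^{1-\frac1\alpha}\,\mm(B_r(p))^{\frac1\alpha}\le r\,P(A).
\]
\end{proposition}

\begin{proof}
Let $t\coloneqq4r\big(2\mm(A)/\mm(B_r(p))\big)^{1/\alpha}\le r$, and let $\{z_i\}$ be a maximal $t$-separated subset of $B_r(p)$. The finitely many balls $B_i\coloneqq B_t(z_i)$ cover $A$, and $\mm(B_i)\ge2\mm(A)$ by \eqref{eq:doubling}. The balls $B_{t/2}(z_i)$ are disjoint, so by doubling no point lies in more than $N=N(\lambda,C_D)$ of the balls $B_{\lambda t}(z_i)$. Summing the Poincar\'e inequalities gives
\[
\sum_i\int_{B_i}|g-g_{B_i}|\,\d\mm\le NC_P(2)\,t\int_\X\lip(g)\,\d\mm\qquad\text{for all }g\in\LIP_{\rm loc}(\X).
\]
Along a sequence $g_n\to\chi_A$ that attains $P(A)$, the $i$-th term on the left tends to
\[
2\,\mm(B_i\cap A)\,\frac{\mm(B_i\setminus A)}{\mm(B_i)}\ge\mm(B_i\cap A).
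\]
Thus $\mm(A)\le NC_P(2)\,t\,P(A)$, which gives the claim with $c\coloneqq1/(8NC_P(2))$.
\end{proof}

\section{Topological regularity}\label{s:reg}

The two notions in Theorem \ref{thm:main} are those of \cite[Definitions 3.1 and 3.3]{APPV}.

\begin{definition}[Volume-constrained minimizer]\label{def:min}
A set $E$ of locally finite perimeter is a \emph{volume-constrained minimizer} if $P(E,K)\le P(H,K)$ for every compact set $K$ and every Borel set $H$ with $\mm((E\Delta H)\setminus K)=0$ and $\mm(H\cap K)=\mm(E\cap K)$.
\end{definition}

The complement of a volume-constrained minimizer is again one.

\begin{definition}[Deformation property]\label{def:deform}
The space $\X$ has the \emph{deformation property} if to each set $E$ of locally finite perimeter and each $x\in\X$ there correspond $R\in(0,1]$ and $C\ge0$ such that, for both $F=E$ and $F=\X\setminus E$,
\begin{equation}\label{eq:deform}
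P(F\cup B_s(q),B_{2R}(x))\le P(F,B_{2R}(x))+C\,\frac{\mm(B_s(q)\setminus F)}{s}\qquad\forall\,q\in B_R(x),\ s\in(0,R).
\end{equation}
\end{definition}

For $F=\X\setminus E$ this is the bound on $P(E\setminus B_s(q),B_{2R}(x))$ in \cite{APPV}, written for the complements.

\begin{lemma}\label{lem:key}
Let $\X$ and $E$ be as in Theorem \ref{thm:main}. Let $x\in E^{(0)}$, and let $R,C$ be as in Definition \ref{def:deform}. Suppose that some $y\in E^{(1)}\cap B_R(x)$ satisfies $\mm(B_\delta(y)\setminus E)>0$, where $\delta\coloneqq\sfd(x,y)/2$. Then $\mm(B_r(x)\cap E)=0$ for some $r>0$.
\end{lemma}

\begin{proof}
The balls $B_\delta(x)$ and $B_\delta(y)$ are disjoint. They lie in the compact subset $K\coloneqq\{\sfd(x,\cdot)\le3\delta\}$ of $\Omega\coloneqq B_{2R}(x)$. Put
\[
v(r)\coloneqq\mm(B_r(x)\cap E),\qquad w(r)\coloneqq\mm(B_r(y)\setminus E),\qquad u\coloneqq\max\{v,w\},\qquad f\coloneqq u^{1/\alpha},
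\]
and assume for contradiction that $v>0$ on $(0,\infty)$. Since $x\in E^{(0)}$ and $y\in E^{(1)}$,
\[
\eps(r)\coloneqq\max\Big\{\frac{v(r)}{\mm(B_r(x))},\frac{w(r)}{\mm(B_r(y))}\Big\}\to0\qquad\text{as }r\searrow0.
\]
With $c$ as in Proposition \ref{prop:isop}, we can therefore choose $r_0\in(0,\delta)$ so that for all $r\in(0,r_0)$
\begin{equation}\label{eq:small}
u(r)\le\min\{v(\delta),w(\delta)\},\qquad\eps(r)\le\tfrac12\,4^{-\alpha},\qquad(C+4\alpha)\,\eps(r)^{1/\alpha}\le\tfrac c2.
\end{equation}

\emph{The comparison.} The nondecreasing function $u$ is differentiable at almost every $r\in(0,r_0)$. Fix such an $r$ and set
\[
(F,p,q)\coloneqq\begin{cases}(E,x,y)&\text{if }v(r)\ge w(r),\\(\X\setminus E,y,x)&\text{otherwise.}\end{cases}
\]
In both cases $A\coloneqq F\cap B_r(p)$ has measure $u(r)$. The continuous function $s\mapsto\mm(B_s(q)\setminus F)$ is one of $v,w$, so it is at most $u(r)$ at $s=r$ and at least $u(r)$ at $s=\delta$. Choose $s\in[r,\delta]$ with $\mm(B_s(q)\setminus F)=u(r)$, and let
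\[
G\coloneqq F\cup B_s(q),\qquad H\coloneqq G\setminus B_r(p).
\]
Since $G$ agrees with $F$ in $B_\delta(p)$, we have $G\cap B_r(p)=A$, and $\mm(G\cap B_t(p))\le u(t)$ for $t\le\delta$ with equality at $t=r$. Lemma \ref{lem:cut}, followed by \eqref{eq:deform} and $s\ge r$, gives
\[
P(A,\Omega)+P(H,\Omega)\le P(G,\Omega)+2u'(r)\le P(F,\Omega)+C\,\frac{u(r)}{r}+2u'(r)<\infty.
\]
Now $H\Delta F\subseteq K$ and $\mm(H\cap K)=\mm(F\cap K)$. By the minimality of $F$ and Remark \ref{rmk:local}, we have $P(H,\Omega)\ge P(F,\Omega)$ and $P(A,\Omega)=P(A)$. Proposition \ref{prop:isop} applies to $A$ by \eqref{eq:small}, and so
\begin{equation}\label{eq:main}
c\,u(r)^{1-\frac1\alpha}\,\mm(B_r(p))^{\frac1\alpha}\le r\,P(A)\le2r\,u'(r)+C\,u(r).
\end{equation}

\emph{The differential inequality.} Write $M\coloneqq\mm(B_r(p))^{1/\alpha}$. Dividing \eqref{eq:main} by $u(r)^{1-1/\alpha}$, we get $cM\le2\alpha rf'(r)+Cf(r)$. Moreover $f(r)\le\eps(r)^{1/\alpha}M$, and \eqref{eq:doubling} gives $M\ge br$ with $b\coloneqq\frac14\min\{\mm(B_1(x)),\mm(B_1(y))\}^{1/\alpha}$. By \eqref{eq:small},
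\[
2\alpha rf'(r)\ge cM-Cf(r)\ge\frac c2M+4\alpha f(r)\ge\frac{cb}{2}\,r+4\alpha f(r).
\]
The choice of $(F,p,q)$ no longer appears. With $a\coloneqq cb/(4\alpha)>0$, we have shown that
\[
f'(r)\ge a+\frac{2f(r)}{r}\qquad\text{for a.e.\ }r\in(0,r_0).
\]
The increment of a nondecreasing function is at least the integral of its derivative. Applying this to $f$, with $f'\ge a$, and to $\log f$, with $(\log f)'\ge2/r$, we find
\[
ar\le f(r)\le f(r_0)\,\frac{r^2}{r_0^2}\qquad\text{for every }r\in(0,r_0).
\]
This is impossible for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x\in E^{(0)}$, and suppose that $\mm(B_r(x)\cap E)>0$ for all $r>0$. Then there are points $y\in E^{(1)}$ arbitrarily close to $x$. If $y$ is close enough, Lemma \ref{lem:spheres} i), applied to $\X\setminus E$ with $z=x$, $z'=y$ and $t=\sfd(x,y)/2$, shows that $y$ satisfies the hypothesis of Lemma \ref{lem:key}. This is a contradiction. Hence $\mm(B_r(x)\cap E)=0$ for some $r>0$, and then $B_r(x)\subseteq E^{(0)}$. So $E^{(0)}$ is open, and so is $E^{(1)}=(\X\setminus E)^{(0)}$.

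As $E^{(0)}$ and $E^{(1)}$ are open and disjoint, their boundaries lie in $\partial^eE$. Conversely, each ball centred at a point $z\in\partial^eE$ meets both $E$ and $\X\setminus E$ in positive measure, and hence meets both $E^{(1)}$ and $E^{(0)}$. Thus $z\in\partial E^{(1)}\cap\partial E^{(0)}$.
\end{proof}

\begin{remark}[What the proof uses]\leavevmode
\begin{itemize}
\item[i)] The length assumption enters only through Lemma \ref{lem:spheres} ii). Theorem \ref{thm:main} therefore holds in every PI space with the deformation property whose spheres are $\mm$-negligible.
\item[ii)] To show that $x$ is an interior point, we used minimality only for compact sets $K$ in an arbitrarily small neighbourhood of $x$, and \eqref{eq:deform} only for $E$ and its complement at the two centres $x$ and $y$. The same proof thus gives the variants in \cite[Remark 3.8 i), ii)]{APPV}.
\end{itemize}
\end{remark}

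\end{document}
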